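# The approximability of optimal contracts for sequential actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the sequential contract model of Ezra, Feldman and Schlesinger, an agent explores $n$ independent costly actions and reports one of $m$ outcomes. The optimal contract was known to be NP-hard to compute exactly and approximable within $O(n^2m)$. We determine its approximability up to essentially one logarithmic factor. Linear contracts give a $4n$-approximation, and adding one debt contract improves this to $(\sqrt n+1)^2$. Approximation within $n^{1-\varepsilon}$ is NP-hard, and the Exponential Time Hypothesis (ETH) rules out the ratio $n/(\log n)^{1+\varepsilon}$. Under ETH, the known $n^{O(m)}$-time algorithm has an exponent of optimal order, even among $n^{1-\varepsilon}$-approximations. For every fixed $n$ we give an efficient approximation scheme.

## 1. Model and results

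We use the independent-action model of [EFS]. There are $n$ actions and $m$ outcomes, including a null outcome $0$. Outcome $j$ has reward $r(j)\ge0$, with $r(0)=0$. Action $i$ costs $c_i\ge 0$ and produces an outcome $X_i$, with $\Pr[X_i=j]=p_{ij}$. The $X_i$ are independent. All data are rational, and $|I|$ denotes the input length.

A contract $t$ specifies payments $t(j)\ge0$. The agent adaptively takes actions, each at most once. He then reports an outcome $\omega$ that he has seen, or the null outcome. Under a policy $\pi$, the agent's and principal's utilities are
$$u_A(t,\pi)=\mathbb E[t(\omega)-\text{total cost}],\qquad u_P(t,\pi)=\mathbb E[r(\omega)-t(\omega)].$$
Let $U(t)=\max_\pi u_A(t,\pi)$. Ties favor the principal, so her utility $P(t)$ is the maximum of $u_P(t,\pi)$ over the agent's optimal policies. Put
$$\mathrm{OPT}=\max_tP(t),\qquad \mathrm{LIN}=\max_{\alpha\in[0,1]}P(\alpha r),\qquad W=U(r).$$
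Here $W\ge \mathrm{OPT}$ is the first-best welfare. A $\rho$-approximation returns a contract $t$ with $P(t)\ge\mathrm{OPT}/\rho$.

### Best previous results

Ezra, Feldman and Schlesinger [EFS] proved the following.

- The optimal linear contract can be computed in polynomial time.
- The worst-case ratio $\mathrm{OPT}/\mathrm{LIN}$ lies between $\Omega(n)$ and $O(n^2m)$. This gives an $O(n^2m)$-approximation.
- For fixed $m$, an optimal contract can be computed with $O(n^{2m+1})$ operations.
- For general $m$, exact optimization is NP-hard. The reduction is from Partition, uses $n=3$, and gives no constant approximation gap.

To my knowledge these bounds have not been improved. Hoefer, Schecker and Schewior [HSS] study a variant in which the principal sees which action produced the report. Pashkovich, Skitsko and Xing [PSX] study the computation of linear contracts under matroid constraints.

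There are analogous results in other models. When the agent takes a single action, the worst-case loss of linear contracts is exactly $n$ [DRT19]. For Bayesian agents, Castiglioni, Marchesi and Gatti [CMG] prove hardness of approximation in terms of the number of types.

### New results

A *debt contract* has the form $t=(r-\theta)^+$.

**Theorem 1 (approximation).**

(a) Every instance satisfies $W\le4n\cdot\mathrm{LIN}$.

(b) In polynomial time one can find a linear or debt contract $t$ with $P(t)\ge W/(\sqrt n+1)^2$.

(c) There are instances with $\mathrm{OPT}/\mathrm{LIN}\ge(e-o(1))n$.

Thus the worst-case loss of linear contracts is $\Theta(n)$, with no dependence on $m$.

**Theorem 2 (hardness).** Fix $\varepsilon\in(0,1)$. The following hold even if all rewards are $0$ or $1$.

(a) Approximation within $n^{1-\varepsilon}$ is NP-hard.

(b) Approximation within $n^{1-\varepsilon}$ is W[1]-hard with parameter $m$. Under ETH it is impossible in time $f(m)|I|^{o(m)}$, for any computable $f$.

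(c) Under ETH, no polynomial-time algorithm has ratio $n/(\log n)^{1+\varepsilon}$. Under Gap-ETH, none has ratio $o(n/\log n)$.

**Theorem 3 (few actions).** For every $\varepsilon\in(0,1)$, a contract with $P(t)\ge(1-\varepsilon)\mathrm{OPT}$ can be computed in time $2^{\mathrm{poly}(n/\varepsilon)}\cdot\mathrm{poly}(|I|)$.

## 2. Preliminaries

The function $U$ is convex, being a maximum of affine functions. Since $u_A(t,\pi)+u_P(t,\pi)=u_A(r,\pi)$, we have
$$P(t)+U(t)\le W.\tag{1}$$
An optimal contract exists. Indeed, there are finitely many deterministic policies, and finding the best contract that induces a given one is a linear program with objective bounded above. Also $\mathrm{OPT}\ge P(0)\ge0$. The value $P(t)$ can be computed in polynomial time [EFS, Proposition 3.2].

**We assume throughout that $t(0)=0$.** This loses nothing. Replacing $t$ by $(t-t(0))^+$ lowers the best available payment by exactly $t(0)$ after every history. So optimal policies remain optimal, and the principal pays no more.

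For $\theta\ge0$ define
$$g_i^t(\theta)=\mathbb E(t(X_i)-\theta)^+-c_i.$$
The *index* and *capped value* of action $i$ are
$$z_i^t=\min\{\theta\ge0:g_i^t(\theta)\le0\},\qquad \kappa_i^t=\min\{t(X_i),z_i^t\}.$$
Call $i$ *viable* if $\mathbb E\,t(X_i)\ge c_i$, or equivalently if $g_i^t(z_i^t)=0$. Checking the cases $\theta<z_i^t$ and $\theta\ge z_i^t$ gives
$$h_i^t(\theta):=\mathbb E(\kappa_i^t-\theta)^+=g_i^t(\theta)^+.\tag{2}$$
In particular, $\mathbb E\kappa_i^t=(\mathbb E\,t(X_i)-c_i)^+$.

An *index policy* lists the viable actions by nonincreasing index, breaking ties arbitrarily. It takes the next action as long as the best payment seen is at most that action's index. It then reports an available outcome of maximum payment.

The next lemma is Weitzman's theorem [W], in the form due to Kleinberg, Waggoner and Weyl [KWW]. We recall their proof.

**Lemma 1.** We have $U(t)=\mathbb E\max_i\kappa_i^t$, and every index policy is optimal. Almost surely, an optimal policy takes only viable actions, and any non-null outcome it reports comes from an action of maximum capped value.

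*Proof.* Let $I_i$ indicate that $i$ is taken. Attribute a non-null report to one action that produced it, and let $A_i\le I_i$ indicate that this action is $i$. Since $I_i$ is independent of $X_i$,
$$u_A(t,\pi)\le\mathbb E\sum_i\big[A_it(X_i)-I_i(t(X_i)-z_i^t)^+\big]\le\mathbb E\sum_iA_i\kappa_i^t\le\mathbb E\max_i\kappa_i^t.$$
The first inequality is tight exactly when only viable actions are taken. An index policy makes the second tight, because it immediately reports any $X_i$ with $t(X_i)>z_i^t$. It also makes the third tight: its report has the largest capped value among the actions taken, and this value is at least every remaining index. Hence all three inequalities are tight for every optimal policy. ∎

## 3. Proof of Theorem 1

In this section write $V_i=r(X_i)$, $\kappa_i=\kappa_i^r$ and $h_i=h_i^r$. Lemma 1 gives, for every $\theta\ge0$,
$$W\le\theta+\sum_ih_i(\theta).\tag{3}$$
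This is the familiar threshold bound from prophet inequalities [S]. The next lemma charges its terms to linear contracts.

**Lemma 2.** For every $\theta\ge0$ and $S\subsetneq[n]$, some $i\notin S$ satisfies
$$\Pr[\kappa_j\le\theta\text{ for all }j\in S]\cdot h_i(\theta)\le\mathrm{LIN}.$$

*Proof.* We may assume $h_j(\theta)>0$ for all $j\notin S$. For such $j$, the function $\alpha\mapsto g_j^{\alpha r}(\theta)$ is continuous and nondecreasing. It is nonpositive at $0$ and positive at $1$. Let $\alpha_j$ be its largest root. Choose $i\notin S$ minimizing $\alpha_i$, and offer the linear contract with $\alpha=\alpha_i$.

Every action outside $S$ now has index at most $\theta$. Action $i$ is viable and has index exactly $\theta$. For $c_i>0$, this holds because $g_i^{\alpha r}$ has a unique root. For $c_i=0$, the choice of $\alpha_i$ makes $\theta$ the largest possible value of $\alpha V_i$, which is the index.

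Consider the index policy that puts $i$ first among the actions of index $\theta$ and reports an outcome of maximum reward. Let $\mathcal E$ be the event in the statement. Each action $j$ preceding $i$ has index above $\theta$, so it belongs to $S$. On $\mathcal E$ it satisfies $\kappa_j^{\alpha r}\le\kappa_j\le\theta$, which forces $\alpha V_j\le\theta$. So the policy takes $i$ whenever $\mathcal E$ occurs. As $\mathcal E$ is independent of $V_i$,
$$\mathrm{LIN}\ge(1-\alpha)\Pr[\mathcal E]\,\mathbb EV_i.$$
Finally, $h_i(\theta)=g_i^r(\theta)-g_i^{\alpha r}(\theta)\le(1-\alpha)\mathbb EV_i$. ∎

**Part (a).** Define
$$\Phi(S)=\min_{\theta\ge0}\Big(\theta+2\sum_{j\in S}h_j(\theta)\Big).$$
Then $\Phi(\emptyset)=0$, and $W\le\Phi([n])$ by (3).

Let $S\ne[n]$, and let $\theta$ attain the minimum. The right derivative there is $1-2\sum_{j\in S}\Pr[\kappa_j>\theta]$, and it is nonnegative. By the union bound, the event in Lemma 2 has probability at least $1/2$. Hence some $i\notin S$ has $h_i(\theta)\le2\,\mathrm{LIN}$. Using the same $\theta$ for $S\cup\{i\}$ gives
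$$\Phi(S\cup\{i\})\le\Phi(S)+4\,\mathrm{LIN}.$$
After $n$ such steps we obtain $W\le4n\,\mathrm{LIN}$.

**Part (b).** Let $Y=\max_i\kappa_i$ and $q=1/(\sqrt n+1)$. Let $\theta\ge0$ be minimal with $\Pr[Y>\theta]\le q$. Then $\Pr[Y\ge\theta]\ge q$. We can compute $\theta$ in polynomial time, since $Y$ takes at most $nm$ values and its distribution function is a product.

Let $t=(r-\theta)^+$. We claim $P(t)\ge q\theta$, which is clear if $\theta=0$. If $\theta>0$, every action with $z_i^r\ge\theta$ is viable under $t$, because $g_i^t(0)=g_i^r(\theta)\ge0$. Take an index policy that reports an outcome of maximum reward. It either sees a reward above $\theta$ or takes all viable actions. So when $Y\ge\theta$, it reports a reward of at least $\theta$, and the principal keeps $\theta$. She never keeps a negative amount, which proves the claim.

Lemma 2 with $S=[n]\setminus\{i\}$ gives $h_i(\theta)\le\mathrm{LIN}/(1-q)$ for every $i$. By (3),
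$$W\le\frac{P(t)}q+\frac{n\,\mathrm{LIN}}{1-q}\le(\sqrt n+1)^2\max\{P(t),\mathrm{LIN}\}.$$
Return the better of $t$ and the optimal linear contract, which is computable in polynomial time [EFS, Theorem 3.1].

**Part (c).** Let $n\ge2$ and $p=n^{-1/2}$. Action $i$ yields its own outcome $i$ with probability $p$, and the null outcome otherwise. Set $r(i)=n^{3i}$ and $c_i=p(r(i)-i)$.

Following [HSS], use the contract $t(i)=r(i)-i$, which makes every action viable with index $0$. The order $n,n-1,\dots,1$ gives an index policy, so
$$\mathrm{OPT}\ge\sum_{k=0}^{n-1}(n-k)p(1-p)^k\ge n-1/p.$$

Now fix a linear contract $\alpha r$ and put $x_i=(1-\alpha)r(i)$. Action $i$ is viable exactly when $x_i\le i$, and its index is then $i-x_i$. Outcomes with $x_i\le n^{-2}$ contribute at most $n^{-2}$ in total to the principal's utility.

Since $x_{i+1}=n^3x_i$, at most one viable $i$ has $x_i>n^{-2}$. For this $i$, every $j<i$ has index at least $j-n^{-2}$. So at least $x_i-2$ actions have a larger index than $i$. By Lemma 1, outcome $i$ is reported with probability at most $p(1-p)^{x_i-2}$. Therefore
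$$\mathrm{LIN}\le n^{-2}+(1-p)^{-2}\sup_{x\ge0}pxe^{-px}=1/e+o(1).\qquad∎$$

## 4. Proof of Theorem 2

All three parts follow from one gap-creating reduction.

**Lemma 3.** Let $G$ be a graph on $[N]$, with $N\ge2$. Let $\ell_1,\dots,\ell_N$ be affine functions on $\mathbb R^d$ with integer coefficients, and let $0\le k\le N\le M$ be integers. In time polynomial in $M$ and the size of these data, one can construct an instance with $m=d+3$ and $NM\le n\le3NM$ in which all non-null rewards are equal, and which has the following properties.

- **Completeness.** Suppose that $x\in\{0,\dots,N^2\}^d$ satisfies $\ell_v(x)\ge0$ for all $v$, and that $Z=\{v:\ell_v(x)=0\}$ is independent in $G$. Then $\mathrm{OPT}\ge(|Z|-k)M-\frac12$.
- **Soundness.** If $G$ has no independent set larger than $k$, then $\mathrm{OPT}\le4N$.

Each vertex will have a ladder of $M$ actions at geometric scales, in the spirit of the examples in [DRT19]. Guard actions ensure that the principal can collect whole ladders only on an independent set. A fee action then cancels the profit from $k$ ladders.

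### Construction

We use real variables $(\lambda,x,\sigma)\in\mathbb R\times\mathbb R^d\times\mathbb R$. Let $L_v(\lambda,x)$ be the linear form with $L_v(1,x)=\ell_v(x)$. Put $H=6M$ and $B=NMH$. Each action $i$ is specified by a number $w_i$ and a linear form $y_i$:

| Action | $w_i$ | $y_i$ |
|---|---|---|
| ladder $(v,a)$, for $v\in[N]$ and $a\in[M]$ | $1$ | $\lambda+2^aH(L_v+2\sigma)$ |
| guard for vertex $v$ | $0$ | $B(L_v+\sigma)$ |
| guard for edge $uv$ | $0$ | $B(L_u+L_v-\lambda+\sigma)$ |
| sign guard | $0$ | $B\sigma$ |
| fee | $0$ | $\sigma-kM\lambda$ |

There are $n=NM+N+|E(G)|+2\le3NM$ actions.

Let $D=d+2$, and let $C$ be an integer exceeding the absolute value of every coefficient of these forms. Make the invertible change of variables
$$(\lambda,x)=(\xi_1,\dots,\xi_{D-1}),\qquad\sigma=\xi_D+C(\xi_1+\dots+\xi_{D-1}).$$
Every form has $\sigma$-coefficient at least $1$. Hence $y_i=\sum_jb_{ij}\xi_j$ with positive integers $b_{ij}$.

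Put $\eta=1/(2NM)$ and $\tau=\eta/\sum_{i,j}b_{ij}$. The non-null outcomes are $j=1,\dots,D$. Set
$$p_{ij}=\tau b_{ij},\qquad r(j)=N^2/\tau,\qquad c_i=N^2\sum_jb_{ij}-w_i>0.$$
The remaining probability goes to the null outcome. All numbers have bit length polynomial in $M$ and the size of the data. Moreover,
$$\sum_i\Pr[X_i\ne0]=\eta,\qquad \mathbb E\,r(X_i)-c_i=w_i.$$
By Lemma 1 and (2), $W\le\sum_iw_i=NM$.

Identify a contract $t$ with the vector given by $\xi_j=\tau(r(j)-t(j))$. The condition $t\ge0$ becomes $\xi_j\le N^2$ for all $j$, and
$$\mathbb E[r(X_i)-t(X_i)]=y_i,\qquad\mathbb E\,t(X_i)-c_i=w_i-y_i.\tag{4}$$
In particular, action $i$ is viable exactly when $y_i\le w_i$.

### Completeness

Take $(\lambda,x,\sigma)=(1,x,0)$. This is a contract, since $0\le\xi_j\le N^2$ for $j<D$ and $\xi_D<0$.

Every guard has $y_i\ge0$. For an edge $uv$, this holds because $\ell_u(x)$ and $\ell_v(x)$ are nonnegative integers that are not both zero. Every ladder action has $y_i\ge1$, with equality when its vertex lies in $Z$. The fee has $y_i=-kM$. Hence
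$$U(t)\le\sum_i(w_i-y_i)^+=kM.$$

Let the agent take the fee action and then the ladder actions of $Z$, stopping at and reporting the first non-null outcome. By (4), this earns him $kM$, so it is optimal. Each listed action is reached with probability at least $1-\eta$. Therefore
$$P(t)\ge-kM+(1-\eta)|Z|M\ge(|Z|-k)M-\tfrac12.$$

### Soundness

Let $t$ be an optimal contract, with coordinates $(\lambda,x,\sigma)$. By (1), $U(t)\le NM$. Let $A$ be the set of viable actions, and put $F=\sum_{i\in A}y_i$.

*Step 1: $P(t)\le F+1$.* An optimal policy takes only actions in $A$. Its reported reward is at most the sum of the rewards it sees. So its welfare satisfies
$$P(t)+U(t)\le\sum_{i\in A}\Pr[i\text{ is taken}]\,w_i\le\sum_{i\in A}w_i.$$
Put $T=\sum_{i\in A}(w_i-y_i)=\sum_i\mathbb E\kappa_i^t$. Pointwise,
$$\max_i\kappa_i^t\ge\sum_i\kappa_i^t\,\mathbf 1[X_{i'}=0\text{ for all }i'\ne i],$$
because at most one summand is nonzero. Thus $U(t)\ge(1-\eta)T$. It follows that $T\le2NM$, and so $P(t)\le F+\eta T\le F+1$.

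*Step 2: each ladder contributes at most $M\lambda^++2$ to $F$.* Write $s_v=L_v+2\sigma$. For a fixed vertex $v$, put
$$e_a=y_{(v,a)}-\lambda^+=\min\{\lambda,0\}+2^aHs_v.$$
Then $e_{a+1}\ge2e_a$, and viability of $(v,a)$ implies $e_a\le1$. So the positive $e_a$ belonging to viable actions sum to at most $2$, which proves the claim.

Let $S$ be the set of vertices that have a viable ladder action. Viable guards have $y_i\le0$. Therefore
$$F\le2N+|S|M\lambda^++\min\{0,\sigma-kM\lambda\}.\tag{5}$$

*Step 3: $F\le3N$.* This follows from (5) if $S=\emptyset$ or $\lambda\le1/M$. So assume $S\ne\emptyset$ and $\lambda>1/M$.

The agent may take any single action, so $w_i-y_i\le U(t)\le NM$ for all $i$. For the guards this gives
$$L_v+\sigma\ge-\frac1H,\qquad L_u+L_v-\lambda+\sigma\ge-\frac1H\quad(uv\in E(G)),\qquad\sigma\ge-\frac1H.$$
For $v\in S$, viability and $\lambda>0$ give $s_v\le1/H$. If $S$ contained an edge $uv$, then
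$$\lambda\le s_u+s_v-3\sigma+\frac1H\le\frac6H=\frac1M,$$
a contradiction. So $S$ is independent, and $|S|\le k$.

Taking any $v\in S$, we also get $\sigma=s_v-(L_v+\sigma)\le2/H\le1$. Now (5) gives $F\le2N+\sigma\le3N$.

Together with Step 1, this shows $\mathrm{OPT}\le3N+1\le4N$ and proves Lemma 3. ∎

### Applying the reduction

Dividing all rewards and costs by $N^2/\tau$ makes the rewards $0$ or $1$ and preserves approximation ratios.

If $|Z|=k+\Delta$ with $\Delta\ge1$, the completeness bound is at least $\Delta M/2$. Since $P$ can be evaluated in polynomial time, the two cases of Lemma 3 are distinguished by any algorithm with ratio less than
$$\frac{\Delta n}{24N^2}\le\frac{\Delta M/2}{4N}.\tag{6}$$

**Parts (a) and (b).** We reduce from $q$-Clique in a graph $\Gamma$ on $[\nu]$, where $2\le q\le\nu$. Let $G$ have vertex set $[q]\times[\nu]$, so $N=q\nu$. Distinct vertices $(i,a)$ and $(i',a')$ are adjacent unless $i\ne i'$ and $aa'\in E(\Gamma)$. Then $G$ has an independent set of size $q$ exactly when $\Gamma$ has a $q$-clique.

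Use $d=2q$ variables $x_i,x_i'$, and set
$$\ell_{(i,a)}=x_i'-2ax_i+a^2,\qquad k=q-1,\qquad M=N^{\lceil7/\varepsilon\rceil}.$$
Given a clique $a_1,\dots,a_q$, take $x_i=a_i$ and $x_i'=a_i^2$. Then $\ell_{(i,a)}=(a_i-a)^2$, so completeness applies with $\Delta=1$. If there is no $q$-clique, soundness applies.

We have $n^\varepsilon\ge N^7>24N^2$. By (6), an $n^{1-\varepsilon}$-approximation therefore decides $q$-Clique. The reduction takes polynomial time and has $m=2q+3$. Clique is NP-hard and W[1]-hard, and under ETH it has no $f(q)\nu^{o(q)}$-time algorithm [CHKX]. This proves (a) and (b).

**Part (c).** In $\gamma$-Gap-3SAT we are given a 3-CNF formula with $\mu$ clauses. We must distinguish satisfiable formulas from those in which at most $(1-\gamma)\mu$ clauses can be satisfied.

Let $G$ have a vertex for each literal occurrence, so $\mu\le N\le3\mu$. Join two occurrences if they lie in the same clause or contradict each other. The independence number of $G$ equals the maximum number of simultaneously satisfiable clauses.

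Take $d=N$, $\ell_v(x)=x_v$ and $k=\lfloor(1-\gamma)\mu\rfloor$. For a satisfiable formula, let $x$ be the indicator of the complement of a maximum independent set. Completeness then holds with $\Delta\ge\gamma N/3$. By (6), for any choice of $M\ge N$, a polynomial-time algorithm with ratio less than
$$\gamma n/(72N)\tag{7}$$
solves $\gamma$-Gap-3SAT in time $M^{O(1)}$. Below we may assume that $N$ is large.

*Under ETH.* By the sparsification lemma, ETH implies that 3SAT with $s$ clauses has no $2^{o(s)}$-time algorithm [IPZ]. Dinur's quasi-linear PCP [D07] reduces this problem in polynomial time to $\gamma$-Gap-3SAT with $\mu\le s(\log s)^{O(1)}$, for a constant $\gamma>0$.

Choose $\beta$ with $1/(1+\varepsilon)<\beta<1$, and let $M=2^{\lceil N^\beta\rceil}$. Then $(\log_2 n)^{1+\varepsilon}\ge N^{\beta(1+\varepsilon)}=\omega(N)$. So the ratio $n/(\log n)^{1+\varepsilon}$ is below (7), and would solve 3SAT in time $2^{O(N^\beta)}=2^{o(s)}$.

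*Under Gap-ETH.* This hypothesis [D16, MR] states that for some $\gamma,\delta_0>0$, the problem $\gamma$-Gap-3SAT has no $O(2^{\delta_0\mu})$-time algorithm. Let $M=2^{\lceil\delta N\rceil}$ for a constant $\delta>0$. Then $\log_2 n\ge\delta N$, so any ratio $o(n/\log n)$ is eventually below (7). The resulting running time is $2^{O(\delta\mu)}$, with an implied constant independent of $\delta$. A small enough $\delta$ contradicts the hypothesis. ∎

## 5. Proof of Theorem 3

If $W=0$, the zero contract is optimal. Otherwise compute $W$ using Lemma 1 and rescale so that $W=1$. Theorem 1 then gives $\mathrm{OPT}\ge1/(4n)$. Set
$$\eta=\varepsilon/2,\qquad\delta=1/\lceil32n^3/\eta^2\rceil,\qquad\Theta=\{0,\delta,2\delta,\dots,1/\delta\}.$$

For a contract $t$, write $\hat t=(1-\eta)t+\eta r$. Mixing with $r$ is a known way to repair approximate incentives [DRT20] and to break ties [EFS]. Here it lets us replace the discontinuous function $P$ by a difference of two values of $U$.

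**Lemma 4.** For every contract $t$,
$$P(t)\le\frac{U(\hat t)-U(t)}\eta\le\frac{P(\hat t)}{1-\eta}.$$

*Proof.* Every policy satisfies
$$u_A(\hat t,\pi)=u_A(t,\pi)+\eta\,u_P(t,\pi),\qquad u_P(\hat t,\pi)=(1-\eta)u_P(t,\pi).$$
Taking $\pi$ to be the agent's response to $t$ gives the first inequality. Taking it to be his response to $\hat t$ gives the second. ∎

**Lemma 5.** Let $s,t$ be contracts with $U(s)\le1$. Suppose that $|h_i^s(\theta)-h_i^t(\theta)|\le2\delta$ for all $i$ and all $\theta\in\Theta$. Then $|U(s)-U(t)|\le4n^2\delta$.

*Proof.* We have $\mathbb E\kappa_i^s=h_i^s(0)\le1$, and hence $\mathbb E\kappa_i^t=h_i^t(0)\le2$. Both $h_i^s$ and $h_i^t$ are nonnegative, nonincreasing and 1-Lipschitz. So they differ by at most $3\delta$ on $[0,1/\delta]$, and by at most $2$ everywhere. Thus
$$|h_i^s(\theta)-h_i^t(\theta)|\le3\delta+2\delta\theta\qquad\text{for all }\theta\ge0.$$

In $\mathbb E\max_i\kappa_i^s$, replace $\kappa_i^s$ by $\kappa_i^t$ one action at a time. At step $i$, let $Y\ge0$ be the maximum of the other variables. It is independent of $X_i$, and $\mathbb EY\le2(n-1)$. We have $\mathbb E\max\{Y,\kappa_i^s\}=\mathbb EY+\mathbb Eh_i^s(Y)$, and likewise for $t$. So each step changes the expectation by at most $3\delta+4(n-1)\delta\le4n\delta$. ∎

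Fix an optimal contract $s$. By (1) and convexity, $U(s)\le1$ and $U(\hat s)\le1$. We will find a contract $t$ such that Lemma 5 applies to both pairs $(s,t)$ and $(\hat s,\hat t)$.

**Statistics.** Let $\Lambda=[n]\times\Theta\times\{0,\eta\}$ and $D=|\Lambda|$. Below, $j$ ranges over the non-null outcomes. For $e=(i,\theta,\beta)\in\Lambda$, define
$$f_{ej}(x)=p_{ij}\big((1-\beta)x+\beta r(j)-\theta\big)^+,\qquad G_e(t)=\sum_jf_{ej}(t(j))-c_i.$$
By (2), $G_e(t)^+$ equals $h_i^t(\theta)$ when $\beta=0$, and $h_i^{\hat t}(\theta)$ when $\beta=\eta$. In particular $G_e(s)^+\in[0,1]$.

Since $(u-\theta)^+=u-\min\{u,\theta\}$, on $x\ge0$ we have
$$f_{ej}=(\text{an affine function})-(\text{a function with values in }[0,p_{ij}/\delta]).\tag{8}$$

Delete any non-null outcome that no action can produce. Since $p_{ij}s(j)\le c_i+1$, all payments of $s$ are at most $T=\max_{p_{ij}>0}(c_i+1)/p_{ij}$. Let $B_j$ consist of $0$, $T$, and all breakpoints in $[0,T]$ of the functions $f_{ej}$. Then $|B_j|\le2|\Theta|+2$.

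Call $j$ *heavy* if $p_{ij}>\delta^2/D$ for some $i$. There are at most $nD/\delta^2$ heavy outcomes.

**Algorithm.** Enumerate all choices of the following data:

- an integer $k_e\in\{0,\dots,1/\delta\}$ for each $e\in\Lambda$;
- two consecutive points of $B_j$ for each heavy $j$, to which $B_j$ is then restricted.

There are $2^{\mathrm{poly}(n/\varepsilon)}$ choices. For each one, introduce variables $\mu_{jb}\ge0$ for $b\in B_j$, and write $\bar G_e=\sum_{j,b}\mu_{jb}f_{ej}(b)-c_i$. Consider the polytope defined by
$$\sum_b\mu_{jb}=1\ \text{ for all }j,\qquad\bar G_e\le(k_e+1)\delta\ \text{ for all }e,\qquad\bar G_e\ge k_e\delta\ \text{ whenever }k_e\ge1.$$
If it is nonempty, compute a vertex $\mu$, set $t(j)=\sum_b\mu_{jb}\,b$, and record $\hat t$. Return the recorded contract with the largest value of $P$. The total running time is as claimed.

**Analysis.** Consider the choice with $k_e=\lfloor G_e(s)^+/\delta\rfloor$, in which the two points for each heavy $j$ enclose $s(j)$. Write every $s(j)$ as a convex combination of consecutive points of $B_j$. This gives $\bar G_e=G_e(s)$ for all $e$, so the polytope is nonempty.

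Let $\mu$ be the computed vertex. Both $\bar G_e^+$ and $G_e(s)^+$ lie in $[k_e\delta,(k_e+1)\delta]$, so they differ by at most $\delta$.

We bound the rounding error by the Shapley–Folkman counting argument. Apart from nonnegativity, the constraints involve one linear form per outcome and $D$ further linear forms. So the number of positive variables at a vertex is at most the number of non-null outcomes plus $D$. Every outcome has at least one positive variable. Hence at most $D$ outcomes have more than one.

The equality
$$f_{ej}(t(j))=\sum_b\mu_{jb}f_{ej}(b)$$
holds if $j$ has only one positive variable. It also holds if $j$ is heavy, since $f_{ej}$ is affine between consecutive points of $B_j$. For each of the at most $D$ remaining outcomes, (8) bounds the error by $p_{ij}/\delta\le\delta/D$.

Therefore $|G_e(t)-\bar G_e|\le\delta$, and so $|G_e(t)^+-G_e(s)^+|\le2\delta$ for all $e$. Lemma 5 applies to both pairs. Using Lemma 4 for $t$ and then for $s$,
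$$\frac{P(\hat t)}{1-\eta}\ge\frac{U(\hat s)-U(s)-8n^2\delta}\eta\ge\mathrm{OPT}-\frac\eta{4n}\ge(1-\eta)\mathrm{OPT}.$$
Thus $P(\hat t)\ge(1-\eta)^2\,\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

## 6. Open questions

Under Gap-ETH, a factor of $\log n$ remains between Theorems 1 and 2. The asymptotic constant for linear contracts lies between $e$ and $4$, and we have not determined it. We also do not know whether there is a fully polynomial approximation scheme for fixed $n$.
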